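\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\pf}{\mathrm{pf}}
\begin{document}
\title{Degeneration of the relative de Rham-Witt spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over a perfect field, the slope spectral sequence of a smooth proper variety degenerates modulo torsion. We determine exactly when this remains true in families. Over a base of finite type and positive dimension in characteristic $p$, the condition is that the Newton polygons are constant with integral slopes. Over the perfection of such a base, it is that their break points at the integers are constant. Over the integers of a $p$-adic field, it is that the Newton and Hodge polygons agree. In each case degeneration gives a Hodge-Witt decomposition of relative crystalline cohomology modulo torsion. Over a perfect base we also prove an integral criterion, which extends the theorem of Illusie and Raynaud to families.
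\end{abstract}
\maketitle

\section{Introduction}

We fix a perfect field $k$ of characteristic $p>0$ and a ring $R$ of one of the following types:
\begin{itemize}
\item[(R1)] $R$ is of finite type over some $W_m(k)$, and $\Spec R$ is connected of positive dimension.
\item[(R2)] $R$ is the perfection of a $k$-algebra of finite type, and $\Spec R$ is connected.
\item[(R3)] $R=\cO_K$, for a finite totally ramified extension $K$ of $K_0=W(k)[1/p]$.
\end{itemize}
For $X$ smooth and proper over $R$, the complex $W\Omega^\bullet_{X/R}$ of Langer and Zink \cite{LZ04} gives the relative de Rham-Witt spectral sequence
\begin{equation}\label{ss}
E_1^{i,j}=H^j(X,W\Omega^i_{X/R})\Rightarrow H^{i+j}_{\cris}(X/W(R))\,.
\end{equation}
In case (R3) the complex is the limit of the complexes over the rings $R/p^m$.

If $R=k$, then \eqref{ss} degenerates modulo torsion for every $X$, by Bloch \cite{Blo77} and, in general, Illusie \cite[II.3]{Ill79}. It degenerates integrally exactly when $X$ is Hodge-Witt, i.e. when the groups $E_1^{i,j}$ are finitely generated, and crystalline cohomology is then their direct sum \cite[IV.4]{IR83}. Over an artinian local ring, degeneration and decomposition were proved for deformations of ordinary K3 surfaces in \cite{LZ19}. Gregory and Langer \cite{GL21} extended this to deformations of ordinary varieties of dimension less than $p$, under assumptions on liftings and on the deformation space.

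In this paper we give necessary and sufficient conditions for degeneration, with no assumption on $p$, on the dimension or on liftings. We write $G_\Q=G\otimes\Q$, and say that \eqref{ss} \emph{degenerates modulo torsion} if it degenerates at $E_1$ after tensoring with $\Q$. A \emph{Hodge-Witt decomposition modulo torsion} consists of Frobenius-equivariant isomorphisms of finite projective $W(R)_\Q$-modules
\begin{equation*}
H^n_{\cris}(X/W(R))_\Q\cong\bigoplus_{i+j=n}H^j(X,W\Omega^i_{X/R})_\Q
\end{equation*}
which split the filtration given by \eqref{ss}. For $s\in\Spec R$, the Newton polygons of $X_s$ are those of its crystalline cohomology groups over the perfection of $\kappa(s)$. We prove:

\begin{thm}\label{finite type}
Let $R$ be of type (R1). The following are equivalent.
\begin{enumerate}[(i)]
\item The spectral sequence \eqref{ss} degenerates modulo torsion.
\item Every $H^j(X,W\Omega^i_{X/R})_\Q$ is a finite projective $W(R)_\Q$-module.
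\item The Newton polygons of $X_s$ do not depend on $s$, and all their slopes are integers.
\end{enumerate}
In this case $X$ has a Hodge-Witt decomposition modulo torsion.
\end{thm}

So the theorem of Bloch and Illusie fails even for constant families, as soon as a fractional slope occurs. This is caused by the imperfection of $R$. Let $a\in\Z$. If a polygon has slopes $\lambda_1\leq\lambda_2\leq\cdots$, of which exactly $r$ are less than $a$, we call $(r,\lambda_1+\cdots+\lambda_r)$ its \emph{break point at $a$}.

\begin{thm}\label{perfect}
Let $R$ be of type (R2). Then Theorem \ref{finite type} holds with (iii) replaced by the condition that, for every integer $a$, the break points at $a$ of the Newton polygons of $X_s$ do not depend on $s$.
\end{thm}

Over a perfect base we can also control the torsion. This gives integral Hodge-Witt decompositions for families which are not ordinary.

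\begin{thm}\label{integral}
Let $R$ be of type (R2). The following are equivalent.
\begin{enumerate}[(i)]
\item The spectral sequence \eqref{ss} degenerates at $E_1$.
\item Every $R\Gamma(X,W\Omega^i_{X/R})$ is a perfect complex of $W(R)$-modules.
\item There is an isomorphism $R\Gamma_{\cris}(X/W(R))\cong\bigoplus_iR\Gamma(X,W\Omega^i_{X/R})[-i]$ in $D(W(R))$ which splits the filtration by the subcomplexes $W\Omega^{\geq a}_{X/R}$.
\end{enumerate}
If the crystalline cohomology of all fibres is torsion-free, these conditions hold if and only if all fibres are Hodge-Witt and the break points at all integers are constant.
\end{thm}

In the last section we treat mixed characteristic, where the Hodge filtration enters.

\begin{thm}\label{mixed}
Let $R=\cO_K$. Then \eqref{ss} degenerates modulo torsion if and only if, in every degree, the Newton polygon of $X_k$ equals the Hodge polygon of $X_K$. In this case $X$ has a Hodge-Witt decomposition modulo torsion.
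\end{thm}

\begin{rem}
The condition in Theorem \ref{mixed} says that the Galois representations $H^n(X_{\overline K},\Q_p)$ are ordinary in the sense of \cite{PR94}. In cases (R1) and (R3) our conditions are of course necessary for integral degeneration, but we do not prove an integral criterion there. Nor do we say anything new over an artinian ring, where $W(R)_\Q=W(k)_\Q$.
\end{rem}

The proofs rest on a description of the Hodge-Witt filtration by bounded solutions of the difference equation $x_{n+1}-p^{-a}\varphi(x_n)=y_n$, where $\varphi$ is the crystalline Frobenius. It is an elementary relative of Ekedahl's equivalence \cite{Eke86} and of the description of $\mathrm{TR}$ as an equaliser (compare \cite{AN21}). Degeneration means that every bounded $(y_n)$ admits a bounded solution. The principle that such a property forces a splitting into stable and unstable parts goes back to Perron \cite{Per30}. To make it work over $W(R)$ we adapt Gray's argument on countable inverse systems \cite{Gra66}. In the other direction we use versions of Katz's slope filtration theorem \cite{Kat79}. The variation of the Hodge-Witt polygons of the individual fibres is studied in \cite{Yan26}.

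We close with some examples.
\begin{itemize}
\item[--] For an abelian scheme over a ring of type (R1) or (R3), \eqref{ss} degenerates modulo torsion exactly when the fibres in characteristic $p$ are ordinary. It does not do so for the constant family over $k[t]$ with fibre a supersingular elliptic curve.
\item[--] For K3 surfaces the three criteria differ. In case (R1) the fibres must be all ordinary or all supersingular, in case (R2) the height must be constant, and in case (R3) the reduction must be ordinary. In case (R2), \eqref{ss} degenerates integrally if and only if the height is constant and finite.
\item[--] For a family of ordinary complete intersections over a ring of type (R2) we get an integral decomposition, in all dimensions and for all $p$. If the family has both ordinary and non-ordinary fibres, then \eqref{ss} does not even degenerate modulo torsion.
\end{itemize}

\section{Introduction to Frobenius modules over Witt rings}\label{modules}

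In this section $B$ is a reduced $\mathbb{F}_p$-algebra with finitely many minimal primes, and $B^{\pf}$ is its perfection. We put
\begin{equation*}
A=W(B)_\Q\ \subset\ \tilde A=W(B^{\pf})_\Q\,.
\end{equation*}
A point $s\in\Spec B$ defines a map $\tilde A\to W(\kappa(s)^{\pf})_\Q$ and hence a valuation $v_s$. If $s$ is a specialisation of $\eta$, then $v_s\geq v_\eta$. So the $p$-adic topology of $\tilde A$ is defined by the finitely many generic points. Convergence will refer to this topology unless we say otherwise.

Let $W^{(r)}=F^{-r}W(B)=W(B^{1/p^r})$. Since $p=FV=VF$, we have
\begin{equation}\label{levels}
p^rW^{(r)}=V^rW(B)\,,\qquad p^{-c}W^{(r)}\cap W(B^{\pf})=W^{(r+c)}\,.
\end{equation}
In particular $F$ is an automorphism of $A$. A subset of $A$ is \emph{bounded} if it lies in some $p^{-c}W(B)$. For imperfect $B$ this is stronger than a lower bound on the valuations. As $W(B)$ is closed in $\tilde A$, a bounded sequence in $A$ which converges in $\tilde A$ has its limit in $A$.

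A \emph{Frobenius module} is a finite projective $A$-module $H$ with a bijective $F$-linear map $\varphi$. We embed $H$ as a direct summand in some $A^m$ and put $H^\circ=H\cap W(B)^m$. We define $\tilde H=H\otimes_A\tilde A$ and $\tilde H^\circ$ in the same way over $B^{\pf}$. Bounded subsets of $H$ are those contained in some $p^{-c}H^\circ$. They are preserved by linear and $F$-linear maps. The fibre of $H$ at $s$ is an isocrystal over $\kappa(s)^{\pf}$. Its smallest slope is the limit of $\frac1n\min v_s(\varphi^nH^\circ)$. Hence the smallest slope can only increase under specialisation, and by duality the largest slope can only decrease.

\begin{lemma}\label{bounds}
Let $a\in\Z$ and $T=p^{-a}\varphi$.
\begin{enumerate}[(i)]
\item If all slopes at the generic points are $\geq a$, then $\bigcup_{n\geq0}T^nH^\circ$ is bounded.
\item If they are all $\leq a-1$, there is $c$ with $T^{-n}H^\circ\subset p^{-c}V^nW(B)^m$ for all $n\geq0$.
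\end{enumerate}
\end{lemma}
\begin{proof}
(i) Extend $T$ to $A^m$ by zero on a complement of $H$. Write $T^nx=\Phi_nF^n(x)$ with matrices $\Phi_n$, so that $\Phi_{j+n}=\Phi_jF^j(\Phi_n)$. By the assumption there is $C\geq1$ such that all $p^C\Phi_n$ have entries in $W(B^{\pf})$. Let $r_n\geq0$ be minimal such that the entries of $p^C\Phi_n$ lie in $W^{(r_n)}$. It exists by \eqref{levels}. From $p^{2C}\Phi_{n+C}=p^C\Phi_C\cdot F^C(p^C\Phi_n)$ and \eqref{levels} we get $r_{n+C}\leq\max(r_C+C,r_n)$. So $(r_n)$ is bounded, and therefore so is $(\Phi_n)$.

(ii) Apply (i) to the dual of $(H,pT)$, whose Frobenius is $\lambda\mapsto F\circ\lambda\circ(pT)^{-1}$. For a coordinate function $\lambda$ and $y\in H^\circ$ we find $F^n\lambda((pT)^{-n}y)\in p^{-c}W(B)$. Now apply $p^nF^{-n}=V^n$.
\end{proof}

We say that $H$ \emph{splits at $a$} if it is a direct sum of Frobenius modules $H^{<a}$ and $H^{\geq a}$ whose slopes at every point are $<a$ and $\geq a$ respectively. In that case the break point at $a$ is invariant under specialisation. Indeed, its first coordinate is the trace of the projector onto $H^{<a}$, and its second coordinate is the only slope of $\det H^{<a}$.

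Part (i) of the next proposition is a variant of the slope filtration theorems in \cite[\S2]{Kat79} and \cite[\S7.4]{KL15}. We give a direct proof.

\begin{prop}\label{splitting}
Let $B_0$ be a reduced $k$-algebra of finite type, let $B=B_0$ or $B=B_0^{\pf}$, and let $H$ be a Frobenius module.
\begin{enumerate}[(i)]
\item If the break point at $a\in\Z$ is constant, then $\tilde H$ splits at $a$.
\item If the Newton polygon is constant with integral slopes, then $H$ splits at every integer $a$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(r,\mu)\in\Z^2$ be the break point. We may assume $r>0$. Let $e_s$ be the projector onto the part of slope $<a$ in the fibre at $s$. Put $G=\bigwedge^rH$ and $T=p^{-\mu}\bigwedge^r\varphi$. At every point $T$ has the slope $0$ with multiplicity one, and its other slopes are positive.

(i) Let $B'$ be the normalisation of $B_0$. Take a generic point $\eta$ and a height one prime of the corresponding factor of $B'$. Let $E$ be the completed algebraic closure of $\kappa(\eta)$ at this prime, with valuation ring $\cO_E$ and maximal ideal $\mathfrak m$. We claim that $e_\eta$ is defined over $W(\cO_E)_\Q$.

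Let $G'=G\otimes W(\cO_E)_\Q$. Choose $x_0\in G'$ whose image over the residue field is non-zero and fixed by $T$. Then $y=Tx_0-x_0$ has coordinates in $W(\mathfrak m)_\Q$. The matrices $\Phi_n$ of $T^n$ are bounded by Lemma \ref{bounds}, and the Witt components of $F^n(y)$ tend to zero. So $\sum_nT^ny$ converges for the topology of componentwise convergence on some $p^{-c}W(\cO_E)$, and its sum has coordinates in $W(\mathfrak m)_\Q$. Hence $x=x_0+\sum_nT^ny$ is a non-zero element of $G'$ fixed by $T$.

Over $E$, the projector onto the line of slope $0$ is $e'(z)=\lambda(z)x$ for a linear form $\lambda$. For $z\in G'$, the difference $T^nz-F^n(\lambda(z))x$ tends to $0$ $p$-adically. Let $u$ be a non-zero coordinate of $x$. Applying $F^{-n}$, we see that the $p$-adic distance from $\lambda(z)F^{-n}(u)$ to $W(\cO_E)_\Q$ tends to $0$. Suppose that $\lambda(z)\notin W(\cO_E)_\Q$. Then $\lambda(z)=\alpha+\beta$, where $\alpha\in W(\cO_E)_\Q$ and the leading Teichm\"uller coefficient $b$ of $\beta$ is not in $\cO_E$. If $u_0$ is the leading coefficient of $u$, then that of $\beta F^{-n}(u)$ is $bu_0^{1/p^n}$. It must lie in $\cO_E$ for all large $n$, which is absurd. So $e'$ is defined over $W(\cO_E)_\Q$. For an endomorphism $g$ of $H$ inducing the derivation $g'$ on $G$, we have $\mathrm{tr}(e_\eta g)=\mathrm{tr}(e'g')$. This proves the claim.

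Since $B'$ is normal, the $e_\eta$ define an idempotent $e$ over $W(B'^{\pf})_\Q$ which commutes with $\varphi$. By the semicontinuity of the extreme slopes, its value at any point lying over $s$ is $e_s$. So its two pullbacks to $(B'\otimes_{B_0}B')^{\pf}$ agree. Functions on perfect schemes satisfy descent for the perfection of a finite surjection \cite[Theorem 4.1]{BS17}. Hence $e$ is defined over $\tilde A$.

(ii) We may assume $B=B_0$, and must show that $e$ is defined over $A$. The intersection of $B^{\pf}$ with the total ring of fractions of $B$ is finite over $B$, so it lies in some $B^{1/p^j}$. By \eqref{levels} we are reduced to the case where $B$ is a field.

For a unit $g\in W(B)$ we have $V^\nu(g)V^\nu(g^{-1})=p^{2\nu}$. So $A$ is a field, and a bounded set whose valuations are bounded above has a bounded set of inverses. Choose $h\in G$ with non-zero component in the line of slope $0$ of $\tilde G$, and a coordinate $\lambda$ which does not vanish on this line. For large $n$ the vectors $T^nh/\lambda(T^nh)$ are bounded by Lemma \ref{bounds}(i), and they converge to a generator of the line. So the line is defined over $A$. This means that $\tilde H^{<a}=U\otimes_A\tilde A$ for a Frobenius submodule $U\subset H$.

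Now let $T=p^{-a}\varphi$. Choose a linear section $\rho:H/U\to H$ and put $\rho_n=T^{-n}\rho T^n$. Then
\begin{equation*}
\rho_{n+1}(y)-\rho_n(y)=T^{-n-1}(\rho T-T\rho)(T^ny)\,,
\end{equation*}
and $\rho T-T\rho$ takes values in $U$. The slopes of $H/U$ are $\geq a$ and those of $U$ are $\leq a-1$. By Lemma \ref{bounds} the difference lies in $p^{-c}V^{n+1}W(B)^m$, with $c$ independent of $n$. So the $\rho_n$ converge to a section $H/U\to H$ commuting with $\varphi$.
\end{proof}

\section{Constructing the Hodge-Witt filtration from the Frobenius}

In this section $R$ is of any of the three types. We use the following facts from \cite{LZ04}. The $W_n\Omega^i_{X/R}$ are quasi-coherent with surjective transition maps, and $W_n\Omega^\bullet_{X/R}$ computes crystalline cohomology over $W_n(R)$. The crystalline Frobenius $\varphi$ is $p^iF$ in degree $i$. The differential is $W(R)$-linear, and
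\begin{equation*}
FV=p\,,\quad VF=V(1)\,,\quad FdV=d\,,\quad dF=pFd\,,\quad Vd=pdV\,.
\end{equation*}
The kernel of $W_n\Omega^i_{X/R}\to\Omega^i_{X/R}$ is the sum of the images of $V$ and $dV$.

Fix a finite affine covering of $X$. Let $C^i$ be the \v{C}ech complex of $W\Omega^i_{X/R}$, and let $C$ be the total complex with columns $C^i$. The columns with $i\geq a$ form a subcomplex $C^{\geq a}$, with quotient $C^{<a}$. This filtration gives \eqref{ss}. All these complexes, and hence their cohomology groups, are derived $p$-complete.

The element $\varepsilon=1-V(1)/p$ of $W(R)_\Q$ is an idempotent with $F\varepsilon=0$ and $\varepsilon V=0$. In cases (R1) and (R2) we put $B=R_{\mathrm{red}}$. The kernel of $W(R)\to W(B)$ is killed by a power of $p$, as one sees by filtering the nilradical by its powers. So in these cases $W(R)_\Q=A$ and $\varepsilon=0$. In case (R3) we also write $A=W(R)_\Q$, and define bounded sets by means of $W(R)$.

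For a $W(R)$-module or complex $G$ let $\ell(G)=(\prod_{n\geq0}G)_\Q$. This is an exact functor. Let $\Sigma$ be the shift, $(\Sigma x)_n=x_{n+1}$. We put
\begin{equation*}
\delta_a=\Sigma-p^{-a}\varphi\,,\qquad \ell_a(C)=(1-\varepsilon)\ell(C)\oplus\varepsilon\ell(C^{\geq a})\subset\ell(C)\,.
\end{equation*}

\begin{prop}\label{sequence}
With $T=p^{-a}\varphi$, the map $x\mapsto(T^nx)_n$ gives an exact sequence of complexes
\begin{equation*}
0\to C^{\geq a}_\Q\to\ell_a(C)\xrightarrow{\delta_a}\ell(C)\to0\,.
\end{equation*}
\end{prop}
\begin{proof}
We argue column by column. If $i\geq a$, then $T=p^{i-a}F$ preserves $C^i$. So $x_{n+1}=Tx_n+y_n$ has a unique solution in $\prod C^i$ with given $x_0$.

If $i<a$, let $\theta=p^{a-i-1}V$. It maps $\ell(C^i)$ bijectively onto $(1-\varepsilon)\ell(C^i)$, with inverse $T$, and $\delta_a\theta=\theta\Sigma-1$. Since $V^n$ vanishes on the level $W_n$, the operator $1-\theta\Sigma$ on $\prod C^i$ has the inverse $\sum_n(\theta\Sigma)^n$.
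\end{proof}

Put $H^n=H^n_{\cris}(X/W(R))_\Q$. In characteristic $p$, the next result can also be approached through Ogus's convergent isocrystals \cite{Ogu84}.

\begin{prop}\label{projective}
The $A$-module $H^n$ is finite projective, and $\ell(H^n(C))$ is the space $\ell^b(H^n)$ of bounded sequences in $H^n$. In cases (R1) and (R2), $H^n$ is a Frobenius module whose fibres are the isocrystals of the $X_s$. In case (R3) there is a Frobenius-equivariant isomorphism $H^n\cong H^n_{\cris}(X_k/W(k))\otimes_{W(k)}A$.
\end{prop}
\begin{proof}
The crystalline cohomology of $X$ over a truncated Witt ring is a perfect complex and commutes with base change \cite[\S7]{BO78}. A compatible system of perfect complexes along nilpotent surjections has a perfect limit with the given reductions \cite[Tag 0CQG]{Stacks}. So $C$ is perfect over $W(R)$ and commutes with base change. The relations $FV=p$ and $VF=p(1-\varepsilon)$ show that $\varphi:(1-\varepsilon)C_\Q\to C_\Q$ is bijective. In other words, the linearisation $F^*C_\Q\to C_\Q$ is an isomorphism.

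Consider cases (R1) and (R2). By base change we may assume, for the projectivity, that $R=B$ is reduced, connected and of finite type over $\mathbb F_p$. We first show:
\begin{itemize}
\item[($*$)] An $F$-stable ideal $I\subset A$ which is non-zero at every closed point of $\Spec B$ is the unit ideal.
\end{itemize}
Let $I^\circ=I\cap W(B)$ and let $\mathfrak b$ be the radical of its image in $B$. If $\mathfrak b=B$, then $I^\circ$ contains a unit. Otherwise there is $f=(f_0,f_1,\ldots)\in I^\circ$ outside $W(\mathfrak b)$. Let $f_j$ be its first component outside $\mathfrak b$. For $b\in\mathfrak b$, a power of $[b]$ is congruent to some $V(y)$ modulo $I^\circ$, and $V(y)^N=p^{N-1}V(y^N)$. So all high powers of $[b]$ lie in $I^\circ+p^{j+1}W(B)$. Write $f=\sum_{i<j}V^i[f_i]+V^jg$. Then
\begin{equation*}
F^Nf=\sum_{i<j}p^i[f_i]^{p^{N-i}}+p^jF^{N-j}g\,.
\end{equation*}
For large $N$ it follows that $F^{N-j}g\in I^\circ+pW(B)$. Thus $f_j\in\mathfrak b$, a contradiction which proves ($*$).

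Over a finite field the crystalline and $\ell$-adic Betti numbers of a smooth proper variety agree (\cite{KM74}, \cite{CLS98}). So the upper semicontinuous function $\mathfrak q\mapsto\dim H^n(C_\Q\otimes^{L}\kappa(\mathfrak q))$ on $\Spec A$ has one and the same value $b_n$ at the primes defined by closed points of $\Spec B$. These primes are dense, so the function is $\geq b_n$ everywhere. The closed set where it exceeds $b_n$ is $F$-stable, hence empty by ($*$). As $A$ is reduced, all $H^n$ are projective and commute with base change.

In case (R3) we follow Berthelot and Ogus \cite[\S2]{BO83}. The complex $C$ computes the crystalline cohomology of $X\otimes R/p$ relative to the divided power thickening $W(R)\to R/p$. A power of the Frobenius of $R/p$ factors through $k$. So for large $r$ base change gives $F^{r*}C\cong F^{r*}R\Gamma_{\cris}(X_k/W(k))\otimes W(R)$, compatibly with $\varphi$. Here $W(k)\to W(R)$ is the canonical section. After tensoring with $\Q$ we remove the twists on both sides by means of $\varphi^r$.

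In all cases, represent $C$ by a bounded complex of finite projective modules. After tensoring with $\Q$ it is homotopy equivalent to its cohomology. Clearing denominators in the equivalence and the homotopy, we see that $H^n(C)\to H^n$ has kernel killed by a power of $p$ and image commensurable with $(H^n)^\circ$. Hence $\ell(H^n(C))=\ell^b(H^n)$.
\end{proof}

In cases (R1) and (R2) put $\ell^b_a(H^n)=\ell^b(H^n)$. In case (R3) let $\ell^b_a(H^n)$ consist of the bounded sequences whose terms map into $\Fil^aH^n_{\mathrm{dR}}(X_K/K)$.

\begin{cor}\label{criterion}
The spectral sequence \eqref{ss} degenerates modulo torsion if and only if $\delta_a:\ell^b_a(H^n)\to\ell^b(H^n)$ is surjective for all $n$ and $a$. In that case $\mathbb H^n(X,W\Omega^{\geq a}_{X/R})_\Q$ is the set of initial terms of the elements of $\ker\delta_a$.
\end{cor}
\begin{proof}
We have $H^n(\ell_a(C))=\ell^b_a(H^n)$. This is clear if $\varepsilon=0$. In case (R3), $p\varepsilon$ kills the kernel of $W\Omega^i_{X/R}\to\Omega^i_{X/R}$ and acts as $p$ on the target. So $\varepsilon\ell(C^{\geq a})$ is obtained by applying $\ell$ to the $p$-adically completed \v{C}ech complex of $\Omega^{\geq a}_{X/R}$. The assertion then follows from the degeneration of the Hodge-de Rham spectral sequence of $X_K$.

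An element of $\ker\delta_a$ is determined by its initial term. By Proposition \ref{sequence}, the kernel of $H^{n+1}(C^{\geq a})_\Q\to H^{n+1}$ is therefore the cokernel of $\delta_a$ in degree $n$. Degeneration means that all these kernels vanish.
\end{proof}

\section{Hodge-Witt cohomology as Frobenius modules}

In this section we prove Theorems \ref{finite type} and \ref{perfect}. Let $R$ be of type (R1) or (R2), and $B=R_{\mathrm{red}}$. Both theorems come from the following proposition.

\begin{prop}\label{dichotomy}
Let $H$ be a Frobenius module and $a\in\Z$. Then $\delta_a$ is surjective on $\ell^b(H)$ if and only if $H$ splits at $a$ and, in case (R1), all slopes of $H^{<a}$ are $\leq a-1$. If so, $x\mapsto x_0$ identifies $\ker\delta_a$ with $H^{\geq a}$.
\end{prop}

We first need a variant of Gray's lemma \cite{Gra66}. Call a $W(k)$-module \emph{small} if it is the union of an increasing sequence of submodules of finite length. Since $B^{\pf}$ has countable dimension over $k$, all subquotients of $W_j(B^{\pf})^m$ are small.

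\begin{lemma}\label{gray}
Let $N$ be small, with decreasing sequences of submodules $\Lambda_n\subset G_n$. Suppose that for any choice of elements $z_n\in\Lambda_n$ there is $z\in N$ with $z-\sum_{j<n}z_j\in G_n$ for all $n$. Then $\Lambda_n\subset\bigcap_jG_j$ for large $n$.
\end{lemma}
\begin{proof}
Suppose not, and write $N=\bigcup N_r$ with $N_r$ of finite length. Starting from $n_0=0$ and $\sigma_0=0$, we construct $n_0<n_1<\cdots$ and $\sigma_r\in N$ such that
\begin{equation*}
\sigma_{r+1}-\sigma_r\in\Lambda_{n_r}\,,\qquad(\sigma_{r+1}+G_{n_{r+1}})\cap N_{r+1}=\emptyset\,.
\end{equation*}
The module $N'=N_{r+1}+W(k)\sigma_r$ has finite length, so there is $n\geq n_r$ such that $N'\cap G_j$ is constant for $j\geq n$. Choose $w\in\Lambda_n$ and $n_{r+1}>n$ with $w\notin G_{n_{r+1}}$. Then $w\notin N'+G_{n_{r+1}}$, because $N'\cap G_n\subset G_{n_{r+1}}$. So we can take $\sigma_{r+1}=\sigma_r+w$. By hypothesis some $z\in N$ lies in every $\sigma_r+G_{n_r}$. It lies in no $N_r$, a contradiction.
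\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Let $T=p^{-a}\varphi$. Suppose first that $H$ splits as stated. On $H^{\geq a}$ and $H^{<a}$ respectively, the equation $\delta_ax=y$ is solved by
\begin{equation*}
x_n=\sum_{j<n}T^{n-1-j}y_j\,,\qquad x_n=-\sum_{j\geq0}T^{-j-1}y_{n+j}\,.
\end{equation*}
The first sequence is bounded by Lemma \ref{bounds}(i). The second is well defined and bounded, by Lemma \ref{bounds}(ii) in case (R1), and in case (R2) because $A=\tilde A$ and $T^{-j}\to0$ at the generic points. Every $T$-orbit in $H^{\geq a}$ is bounded, and no non-zero orbit in $H^{<a}$ is. This gives the kernel.

Now let $\delta_a$ be surjective. The group $\prod H^\circ$ is $p$-adically complete and torsion-free, so it is the unit ball of the $\Q_p$-Banach space $\ell^b(H)$. By the open mapping theorem there is $c\geq0$ such that
\begin{equation}\label{open}
\textstyle\prod H^\circ\subset\delta_a\left(p^{-c}\prod H^\circ\right).
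\end{equation}
Put $\Lambda_n=\{x\in H: T^jx\in H^\circ\text{ for }0\leq j\leq n\}$.

\emph{Step 1. For every $l\geq1$ there is $n\geq l$ with $\Lambda_n\subset p^{-c}\Lambda_{2n}+p^l\tilde H^\circ$.}
Given $z_n\in\Lambda_{n+1}$, apply \eqref{open} to $y_n=-T^{n+1}z_n$. The solution satisfies $x_n=T^n(x_0-\sum_{j<n}z_j)$. For $i\leq n$ we get
\begin{equation*}
T^i\Big(x_0-\sum_{j<n}z_j\Big)=x_i-\sum_{i\leq j<n}T^iz_j\in p^{-c}H^\circ\,,
\end{equation*}
so $x_0-\sum_{j<n}z_j\in p^{-c}\Lambda_n$. Now apply Lemma \ref{gray} to the images of $\Lambda_{n+1}\subset p^{-c}\Lambda_n$ in the small module $p^{-c}\tilde H^\circ/p^l\tilde H^\circ$.

\emph{Step 2. $H$ splits at $a$.}
Let $h\in H^\circ$, and let $l$ and $n$ be as in Step 1. Apply \eqref{open} to the sequence whose only non-zero term is $y_{n-1}=h$. We obtain
\begin{equation}\label{impulse}
h=x_n-T^nx_0\,,\qquad x_0\in p^{-c}\Lambda_n\,,\qquad x_n\in p^{-c}\textstyle\bigcap_j\Lambda_j\,.
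\end{equation}
Write $x_0=x'+w$ with $x'\in p^{-2c}\Lambda_{2n}$ and $w\in p^{l-c}\tilde H^\circ$, and put $u_l=-T^nw$. Then
\begin{equation*}
h-u_l=x_n-T^nx'\in p^{-2c}\Lambda_n\,.
\end{equation*}
In particular $(u_l)$ is a bounded sequence in $H$.

Fix a point $s$, and let $e_s$ be the projector onto the part of slope $<a$ of the fibre at $s$. Let $l\to\infty$. Then $(1-e_s)u_l=-T^n(1-e_s)w\to0$, since the powers of $T$ are bounded on slopes $\geq a$ and $w\to0$. Also $e_s(h-u_l)=T^{-n}e_sT^n(h-u_l)\to0$, since $T^n(h-u_l)$ is bounded and $T^{-n}\to0$ on slopes $<a$. So $u_l\to e_sh$ at every point $s$. Applying this to the generic points, we see that $(u_l)$ converges in $\tilde H$. Its limit $e(h)$ lies in $H$ by boundedness. The resulting map $e:H\to H$ induces $e_s$ at every point. It is therefore a linear idempotent commuting with $\varphi$.

\emph{Step 3. In case (R1) the slopes of $H^{<a}$ are $\leq a-1$.}
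The relation \eqref{impulse} holds for every $n\geq1$, and $e(x_n)=0$ because the orbit of $x_n$ is bounded. So $T^{-n}h=-e(x_0)$ for $h\in H^{<a}\cap H^\circ$. Hence there is $c'$ with $T^{-n}h\in p^{-c'}W(B)^m$ for all such $h$ and all $n$.

Let $\eta$ be a generic point. As $\Spec B$ is connected of positive dimension, $\kappa(\eta)$ is imperfect. Choose $\xi\in B$ which is not a $p$-th power in $\kappa(\eta)$. Let $z$ be a coordinate of $T^{-n}h$ with $\nu=v_\eta(z)$ finite. Since $T^{-n}([\xi]h)=[\xi^{1/p^n}]T^{-n}h$, both $p^{c'}z$ and $[\xi^{1/p^n}]p^{c'}z$ lie in $W(B)$. At $\eta$ their first non-zero Witt components have index $\nu+c'$, and the ratio of these components is $\xi^{p^{\nu+c'-n}}$. It lies in $\kappa(\eta)$, so $\nu\geq n-c'$. Thus the powers of $(pT)^{-1}$ are bounded on the fibre of $H^{<a}$ at $\eta$, and its slopes are $\leq a-1$. By semicontinuity the same holds at all points.
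\end{proof}

\begin{proof}[Proof of Theorems \ref{finite type} and \ref{perfect}]
Assume (i). By Corollary \ref{criterion} and Proposition \ref{dichotomy}, every $H^n$ splits at every integer. So the break points are constant. In case (R1) no slope lies in an interval $(a-1,a)$. The slopes are then integers, and the break points determine the polygon. This proves (iii). Moreover $\mathbb H^n(X,W\Omega^{\geq a}_{X/R})_\Q=(H^n)^{\geq a}$. So the summands $(H^n)^{\geq i}\cap(H^n)^{<i+1}$ give the Hodge-Witt decomposition, and (ii) follows as well.

Conversely, (iii) implies (i) by Propositions \ref{splitting} and \ref{dichotomy} and Corollary \ref{criterion}.

Finally assume (ii), and let $P=H^j(X,W\Omega^i_{X/R})$. Then $(P_\Q,F)$ is a Frobenius module. A $p$-power multiple of the projection $A^m\to P_\Q$ lifts to a map $W(B)^m\to P$, which we restrict to $(P_\Q)^\circ$. The kernel and cokernel of this restriction are derived $p$-complete torsion groups. Such groups are killed by a power of $p$ \cite{Bha19}. So $P$ has bounded torsion and $\ell(P)=\ell^b(P_\Q)$. Since $F$ preserves $P$, its slopes are $\geq0$. The operator $1-V\Sigma$ is bijective on $\prod C^i$, hence on $\prod P$. So $\Sigma-p^{-1}F$ is bijective on $\ell^b(P_\Q)$, and the slopes of $F$ are $<1$ by Proposition \ref{dichotomy}. Thus $\varphi=p^iF$ has slopes in $[i,i+1)$ at every point. The differentials of \eqref{ss} are linear and commute with $\varphi$. By induction on the page, they vanish rationally at every point, and so they vanish rationally.
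\end{proof}

\section{Hodge-Witt decomposition over perfect rings}

In this section $R$ is of type (R2) and we prove Theorem \ref{integral}. The operators $\theta=p^{a-i-1}V$ define an $F^{-1}$-linear endomorphism of $C^{<a}$, and $T=p^{-a}\varphi$ is an endomorphism of $C^{\geq a}$. Let $\partial:C^{<a}\to C^{\geq a}[1]$ be the boundary map, which is given by $d$ on the column $C^{a-1}$. The relation $FdV=d$ reads
\begin{equation}\label{FdV}
\partial=T\partial\theta\,.
\end{equation}
That nilpotence of $V$ modulo $p$ yields a splitting is the idea behind \cite[IV.4]{IR83}; see also \cite[\S2]{Tak26}. We write $G/p$ for the cone of $p$ on a complex $G$, and add a fourth condition to the theorem:
\begin{itemize}
\item[(iv)] For every $a$, $\theta$ is nilpotent on the cohomology of $C^{<a}/p$.
\end{itemize}

Call a group $N$ with an operator $\theta$ \emph{complete} if $1-\theta\Sigma$ is bijective on $\prod N$. Complete groups are stable under kernels, cokernels and extensions, and the cohomology groups of $C^{<a}$ are complete. A complete group has no non-zero subgroup $D$ with $\theta D=D$.

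\begin{lemma}\label{nilpotent}
If $N$ is small and is complete for an $F^{-1}$-linear operator $\theta$, then $\theta$ is nilpotent on $N$.
\end{lemma}
\begin{proof}
If $x_n-\theta x_{n+1}=y_n$ for all $n$, then $x_0-\sum_{j<n}\theta^jy_j=\theta^nx_n$. So Lemma \ref{gray} applies with $\Lambda_n=G_n=\theta^nN$. It gives $\theta^nN=\theta^{n+1}N$ for some $n$, and this group must vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Condition (iii) implies (i), and it implies (ii) because $C$ is perfect. Condition (ii) implies (iv) by Lemma \ref{nilpotent}.

Assume (i), and let $Q^n=H^n(C^{<a})$. Then $Q^n/p^jQ^n$ is a quotient of $H^n(C)/p^jH^n(C)$, so it is small and $\theta$ is nilpotent on it. By Theorem \ref{perfect} and its proof, the groups $E_1^{i,j}$ have bounded torsion, and hence so does $Q^n$. So $Q^n[p]$ embeds in $Q^n/p^jQ^n$ for large $j$. As $H^n(C^{<a}/p)$ is an extension of $Q^{n+1}[p]$ by $Q^n/pQ^n$, we get (iv).

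Assume (iv). The complex $C^{<a}/p$ is bounded, so a power of $\theta$ is zero on it in the derived category. Hence $\theta^n=p\psi$ on $C^{<a}$, for some $n$ and some $F^{-n}$-linear morphism $\psi$. By \eqref{FdV} we have $\partial=p\,\Xi(\partial)$, where $\Xi$ is the endomorphism $f\mapsto T^nf\psi$ of $\mathrm{Hom}_{D(W(R))}(C^{<a},C^{\geq a}[1])$. The elements $\Xi^j(\partial)$ define a homomorphism from $\Z[1/p]$ to this group. The group is derived $p$-complete, so $\partial=0$. Thus every $C^{\geq a+1}\to C$ has a retraction, and so does $C^{\geq a+1}\to C^{\geq a}$. This proves (iii).

For the last assertion we use the Nygaard subcomplex $N^a\subset C$, with columns $\theta C^i$ for $i<a$ and $C^i$ for $i\geq a$. The terms of $C$ are $p$-torsion-free, and $p^{-i}\varphi$ induces a quasi-isomorphism $N^i/N^{i+1}\to R\Gamma(X,\tau_{\leq i}\Omega^\bullet_{X/R})$. Over a perfect field this is due to Nygaard (\cite{Nyg81}, \cite[\S8.1]{BMS19}). The statement reduces by \'etale base change to a polynomial algebra. There the de Rham-Witt complex over the perfect ring $R$ comes from the one over $\mathbb F_p$ by the flat base changes $\Z/p^n\to W_n(R)$ \cite[\S2]{LZ04}, so the statement holds over $R$. By the Cartier isomorphism, $C/N^a=C^{<a}/\theta C^{<a}$ is perfect and commutes with base change to the residue fields. Hence the same is true of $N^a$.

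Suppose that (i)--(iv) hold. The break points are constant by Theorem \ref{perfect}. Let $C_s$ be the complex attached to $X_s$. The map $C^{<a}\otimes^LW(\kappa(s))\to C_s^{<a}$ induces a quasi-isomorphism on the cones of $\theta$. The cohomology of its source is finitely generated with $\theta$ topologically nilpotent, so both sides have complete cohomology. The map is therefore a quasi-isomorphism, and $X_s$ is Hodge-Witt.

Conversely, let the fibres be Hodge-Witt with torsion-free cohomology and constant break points. By \cite[IV.4]{IR83} we have $H^n(C_s)=U_s\oplus S_s$, where $U_s\cong H^n(C_s^{<a})$ and $S_s=H^n(C_s^{\geq a})$ are the parts of slope $<a$ and $\geq a$. Consequently $H^n(N^a_s)=T^{-1}U_s\oplus S_s$. So the perfect complexes $C$ and $N^a$ have torsion-free cohomology of constant rank at all points. They are then represented by complexes whose differentials are divisible by $p$. These differentials vanish at every point, and so they are zero. Hence $H^n(C)$ and $H^n(N^a)$ are finite projective over $W(R)$ and commute with base change.

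An element of $W(R)_\Q$ which is integral at every point is integral. So the splitting of Proposition \ref{splitting} gives $H^n(C)=U\oplus S$ and $H^n(N^a)=T^{-1}U\oplus S$. Here $T$ preserves $S$, and $T^{-1}$ is a topologically nilpotent endomorphism of $U$. The proof of Proposition \ref{sequence} gives an exact sequence
\begin{equation*}
\textstyle0\to C^{\geq a}\to\prod N^a\xrightarrow{\Sigma-T}\prod C\to0\,.
\end{equation*}
On cohomology, $\Sigma-T$ maps $\prod T^{-1}U$ bijectively onto $\prod U$, and it is surjective on $\prod S$ with kernel $S$. Hence $H^n(C^{\geq a})=S$ injects into $H^n(C)$, which is (i).
\end{proof}

\section{Hodge-Witt decomposition in mixed characteristic}

Let $R=\cO_K$ and let $\sigma$ be the Frobenius of $K_0$. We fix a cohomological degree. Let $D$ be the rational crystalline cohomology of $X_k$ in this degree, so that $H=D\otimes_{K_0}A$ is that of $X$ by Proposition \ref{projective}. The Berthelot-Ogus isomorphism puts the Hodge filtration on $D_K=D\otimes_{K_0}K$. By the crystalline comparison theorem \cite[Theorem 1.1]{BMS18}, $D$ is weakly admissible: the Hodge and Newton numbers satisfy $t_H(D)=t_N(D)$, and $t_H\leq t_N$ on every subisocrystal.

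For $a\in\Z$ write $D=D'\oplus D''$, where $D'=D^{\leq a-1}$ is the part of slope $\leq a-1$. We mark the components of a vector in the same way.

\begin{prop}\label{ghost}
The map $\delta_a:\ell^b_a(H)\to\ell^b(H)$ is surjective if and only if $\Fil^aD_K+D'_K=D_K$.
\end{prop}
\begin{proof}
We use ghost components, on which $F$ is the shift. The ghost map identifies $W(p^2R)$ with $\prod_np^{n+2}R$, since $i+2p^{n-i}\geq n+2$ for $i\leq n$. It sends $\alpha\in W(k)$ to $(\sigma^n\alpha)_n$. The quotient of $W(R)$ by $W(k)\oplus W(p^2R)$ is killed by a power of $p$. Hence $A=K_0\oplus(\prod_np^nR)_\Q$.

Let $T=p^{-a}\varphi$. Identify $D\otimes_{K_0,\sigma^n}K$ with $D_K$ by $d\otimes z\mapsto T^nd\otimes z$. Choose a lattice $D^\circ=D'^\circ\oplus D''^\circ$ such that $(pT)^{-1}$ preserves $D'^\circ$ and $pT$ preserves $D''^\circ$. Let $L_n=L_n'\oplus L_n''$ be the $R$-span of $(pT)^nD^\circ$. The $L'_n$ increase, and the $L''_n$ decrease and tend to zero. An element of $H$ is now a pair $(\xi,(h_n)_n)$ with $\xi\in D$ and $h_n\in p^{-c}L_n$ for some $c$. It is sent to $(T\xi,(h_{n+1})_n)$ by $T$, and its image in de Rham cohomology is $\xi+h_0$.

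Write $x_j=(\xi_j,(x_{j,n})_n)$ and $y_j=(\eta_j,(y_{j,n})_n)$. The sequence $x$ is bounded if $\xi_j\in p^{-c}D^\circ$ and $x_{j,n}\in p^{-c}L_n$ for a single $c$. For each $N\geq0$ put $u_n=x_{N-n,n}$ and $v_n=y_{N-1-n,n}$. A bounded $x$ lies in $\ell^b_a(H)$ and satisfies $\delta_ax=y$ exactly when, for all $N$,
\begin{equation}\label{system}
\xi_{N+1}-T\xi_N=\eta_N\,,\qquad u_n-u_{n+1}=v_n\ \ (n<N)\,,\qquad\xi_N+u_0\in\Fil^aD_K\,.
\end{equation}

Suppose that the projection $\Fil^aD_K\to D''_K$ has a linear section $\rho$, and let $y$ be bounded. The first equation has a bounded solution by Proposition \ref{dichotomy} for the ring $k$. We solve the others by
\begin{equation*}
u''_n=\sum_{n\leq i<N}v''_i\,,\qquad u'_n=\rho(\xi''_N+u''_0)'-\xi'_N-\sum_{i<n}v'_i\,.
\end{equation*}
By the monotonicity of $L'_n$ and $L''_n$, we have $u_n\in p^{-c}L_n$ with $c$ independent of $n$ and $N$. So $\delta_a$ is surjective.

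Conversely, let $\delta_a$ be surjective and put $Z=D_K/(\Fil^aD_K+D'_K)$. Given a bounded sequence $(b_N)_{N\geq1}$ in $D_K$, take $y_{N-1,0}=b_N$ and all other entries of $y$ equal to zero. Then \eqref{system} gives $\xi_N=T^N\xi_0$ and $u_0=b_N+u_N$, where $u''_N\in p^{-c}L''_N$ tends to zero. Hence $b_N+T^N\xi_0\to0$ in $Z$. So $\xi\mapsto(T^N\xi)_N$ maps $D^{\geq a}$ onto the space of bounded sequences in $Z$ modulo null sequences. This map is $K_0$-linear if $\alpha\in K_0$ acts on the $N$-th term by $\sigma^N(\alpha)$. If $Z\neq0$, sequences with disjoint infinite supports show that the target has infinite dimension. Hence $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $\lambda$ run through the slopes of $D$. If \eqref{ss} degenerates modulo torsion, then Corollary \ref{criterion} and Proposition \ref{ghost} give $\dim\Fil^aD_K\geq\#\{\lambda>a-1\}$ for all $a$. Summing over $a\geq1$ we obtain
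\begin{equation*}
t_H(D)\geq\sum\lceil\lambda\rceil\geq\sum\lambda=t_N(D)\,.
\end{equation*}
The two ends are equal. So the slopes are integers and $\dim\Fil^aD_K=\#\{\lambda\geq a\}$ for all $a$. This says that the polygons agree.

Conversely, let the polygons agree, and let $r=\dim D'$. Then $t_H(D')\leq t_N(D')$, and $t_N(D')$ is the sum of the $r$ smallest jumps of the Hodge filtration of $D$. So the jumps of the induced filtration on $D'_K$ are exactly these, and they are $\leq a-1$. Hence $\Fil^aD_K\cap D'_K=0$. Counting dimensions gives $D_K=\Fil^aD_K\oplus D'_K$, so \eqref{ss} degenerates modulo torsion.

It remains to solve \eqref{system} with $y=0$. Then $\xi_0$ is any element of $D''=D^{\geq a}$, and $u_0=\cdots=u_N=x_{0,N}$. The components $x''_{0,N}\in p^{-c}L''_N$ are arbitrary. The last condition in \eqref{system} determines the $x'_{0,N}$, and these are bounded. By Corollary \ref{criterion}, the image $P^a\subset H$ of the cohomology of $W\Omega^{\geq a}_{X/R}$ therefore projects isomorphically onto $D''\otimes A$. So $P^a$ is a $\varphi$-stable complement of $D^{\leq a-1}\otimes A$, and
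\begin{equation*}
H=\bigoplus_a\big(P^a\cap(D^{\leq a}\otimes A)\big)
\end{equation*}
is a Hodge-Witt decomposition modulo torsion.
\end{proof}

\end{document}
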